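\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}

\title[Semiampleness via the Picard variety]
{Semiampleness for Calabi--Yau surfaces via the Picard variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14G17, 14C20, 14K30.}
\keywords{Calabi--Yau surfaces, numerical non-vanishing, Picard variety, positive characteristic.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bernasconi and Stigant that nef divisors on klt Calabi--Yau surface pairs are numerically semiample, over any field and over an excellent base ring. The case analysis of the original argument is replaced by one Chern class computation on the Picard variety, which shows that a nef divisor $L$ with $K_X\cdot L\leq 0$ is numerically effective.
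\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a projective klt pair $(X,\Delta)$, abundance is the statement that $K_X+\Delta$ is semiample as soon as it is nef. It is known for surfaces over every field \cite{Fuj12,Tan20}. When $K_X+\Delta$ is numerically trivial, one expects the same conclusion for every nef divisor, up to numerical equivalence.

\begin{conjecture}[Semiampleness conjecture]\label{c-semiample}
On a projective klt pair $(X,\Delta)$ with $K_X+\Delta\equiv 0$, every nef $\bQ$-Cartier $\bQ$-divisor is num-semiample, that is, numerically equivalent to a semiample $\bQ$-divisor.
\end{conjecture}

In characteristic $0$, the case of surfaces is \cite[Theorem 8.2]{LP20}, and a proof in all dimensions has been announced in \cite{OAI26}. Surfaces over arbitrary fields of positive characteristic were settled by Bernasconi and Stigant \cite{BS23}. Our purpose is to give a simpler proof of their theorem.

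\begin{theorem}[see Theorem \ref{t-semiample}]\label{t-main}
Conjecture \ref{c-semiample} is true in dimension $2$ over any field.
\end{theorem}

As in \cite{LP20,BS23}, abundance reduces the problem to finding an effective $\bQ$-divisor in the given nef class. In \cite[Section 3]{BS23} this is achieved by contracting curves until the boundary disappears and then separating three cases. Geometrically non-normal surfaces are treated with Tanaka's base change formula. Surfaces with geometrically canonical singularities are treated with the Bombieri--Mumford classification, including the quasi-hyperelliptic surfaces. The remaining ones are shown to be geometrically rational, with a separate argument over $\overline{\mathbb{F}}_p$.

We replace all of this by the following statement, in which neither the boundary nor the klt condition appears.

\begin{theorem}[see Theorem \ref{t-nonvanishing}]\label{t-intro-nonvanishing}
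Let $X$ be a normal $\bQ$-factorial projective surface over a field. Every nef $\bQ$-divisor $L$ on $X$ with $K_X\cdot L\leq 0$ is numerically equivalent to an effective $\bQ$-divisor.
\end{theorem}

The inequality $K_X\cdot L\leq 0$ passes to a smooth model $Y$ over the algebraic closure. Suppose that on $Y$ no twist of a positive multiple of $L$ by $\Pic^0(Y)$ has a section. For large $m$, the groups $H^1$ of the twists of $mL$ then form a vector bundle on the Picard variety. Its rank is at most $-\chi(\MO_Y)$, which is smaller than the dimension $q$ of that variety, so its $q$-th Chern class vanishes. Letting $m$ grow, we find that a certain divisor class on the Picard variety is degenerate, and this makes $L$ proportional to the pull-back of a theta divisor.

The proof of Theorem \ref{t-intro-nonvanishing} is the same in all characteristics. It uses no classification of surfaces or of singularities, and no Minimal Model Program. To deduce Theorem \ref{t-main} we apply abundance once. That theorem, whose own proof does use classification, is also an input of \cite{BS23}.

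Over $\mathbb{C}$, results close to Theorem \ref{t-intro-nonvanishing} have been obtained through the classification of surfaces; see \cite{Sak83,Amb04,HL20}. Producing sections from the Chern classes of a cohomology bundle on a Picard variety is the method of Kempf and Kleiman--Laksov for special divisors on curves \cite{Kem71,KL72}. The closest computation on surfaces that we know is the wall crossing formula of D\"urr, Kabanov and Okonek for complex surfaces with $p_g=0$ \cite{DKO07}. Searching for sections among numerically trivial twists is also how Bombieri and Mumford find the second fibration of a hyperelliptic surface \cite{BM77}. Our contribution is to combine this method with the bound $q\geq 1-\chi(\MO_Y)$ and with asymptotics in $m$, so that only a leading term has to be computed and no cases arise.

In the last section we recover the version over an excellent base ring, in the stronger form of generalised abundance \cite[Section 4]{BS23}.

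\begin{theorem}[see Theorem \ref{t-gen-ab}]
Let $(X,B)$ be a klt surface pair, projective over $T$ as in Section \ref{ss-notation}, with $K_X+B$ pseudo-effective over $T$. If $M$ and $K_X+B+M$ are nef over $T$, then $K_X+B+M$ is num-semiample over $T$.
\end{theorem}

\section{Preliminaries}

\subsection{Notation}\label{ss-notation}

\begin{enumerate}
\item Curves and surfaces are integral. For singularities of pairs we follow \cite{Kol13}; boundaries are effective $\bQ$-divisors. Klt surfaces are $\bQ$-factorial \cite[Propositions 2.28 and 10.9]{Kol13}.
\item A $\bQ$-Cartier $\bQ$-divisor is \emph{num-effective} (resp.\ \emph{num-semiample}) if it is numerically equivalent to an effective (resp.\ semiample) $\bQ$-Cartier $\bQ$-divisor.
\item For a smooth projective variety $V$, we write $K_0(V)$ for the Grothendieck ring of coherent sheaves. For a morphism $f$ of such varieties, $f_!=\sum_i(-1)^iR^if_*$.
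\item In the relative setting, $R$ is an excellent domain of finite Krull dimension with a dualising complex, and $X\to T$ is a projective $R$-morphism of normal integral quasi-projective $R$-schemes.
\end{enumerate}

\subsection{Divisors on surfaces}

Let $X$ be a normal projective surface over a field. For a Cartier divisor $L$, the Riemann--Roch formula reads
\begin{equation}\label{e-RR}
\chi(X,\MO_X(mL))=\chi(X,\MO_X)+\tfrac{m^2}{2}L^2-\tfrac{m}{2}K_X\cdot L.
\end{equation}
See \cite[Theorem 2.10]{Tan18a} for regular $X$; the general case follows by pulling back to a resolution. We use the Hodge index theorem in the following standard form.

\begin{lemma}\label{l-Hodge}
Let $L\not\equiv 0$ be a nef $\bQ$-Cartier $\bQ$-divisor on $X$. Then $L\cdot H>0$ for every ample $H$. If $N$ is a nef $\bQ$-Cartier $\bQ$-divisor and $L^2=L\cdot N=0$, then $N\equiv tL$ for some $t\in\bQ_{\geq 0}$.
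\end{lemma}

The next result is \cite[Theorem 1.1]{Tan20} in positive characteristic. In characteristic $0$ it follows from \cite[Theorem 6.1]{Fuj12} by base change.

\begin{theorem}[Abundance]\label{t-abundance}
If $(X,\Delta)$ is a projective klt surface pair over a field and $K_X+\Delta$ is nef, then $K_X+\Delta$ is semiample.
\end{theorem}

\subsection{Picard varieties}

We recall three classical facts, valid over an algebraically closed field of any characteristic.

\begin{enumerate}
\item[(P1)] \emph{For a smooth projective surface $Y$, the abelian variety $(\Pic^0_Y)_{\mathrm{red}}$ has dimension}
\[
q\geq h^1(Y,\MO_Y)-h^2(Y,\MO_Y)=1-\chi(Y,\MO_Y).
\]
Indeed, the Picard scheme has tangent space $H^1(Y,\MO_Y)$ and its obstructions lie in $H^2(Y,\MO_Y)$. See \cite[Lecture 27]{Mum66} or \cite[Theorem 5.1]{Bad01}.

\item[(P2)] \emph{If $\theta$ is a divisor on an abelian variety $A$ of dimension $q\geq 1$ and $\theta^q=0$, then $\theta\cdot C=0$ for some curve $C\subset A$.}

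Indeed, the homomorphism $\phi_\theta\colon A\to A^\vee$ has degree $(\theta^q/q!)^2=0$ by \cite[\S16]{Mum70}. Its kernel therefore contains a non-zero abelian subvariety, on which $\theta$ is algebraically trivial \cite[\S8]{Mum70}.

\item[(P3)] \emph{Let $\Gamma$ be a smooth projective curve of genus $g\geq 1$. The theta divisor $\Theta\subset\Pic^{g-1}(\Gamma)$ is ample. If $Y$ is a variety and $\cN$ is a line bundle on $Y\times\Gamma$ of degree $g-1$ on the fibres of the projection $p_Y$, with classifying morphism $\varphi\colon Y\to\Pic^{g-1}(\Gamma)$, then}
\[
\det Rp_{Y*}\cN\simeq\varphi^*\MO(-\Theta).
\]
This is the description of $\Theta$ by the determinant of cohomology; see \cite[Chapter 17]{Pol03}.
\end{enumerate}

\section{Semiampleness for klt Calabi--Yau surfaces}

\subsection{Non-vanishing over an algebraically closed field}

The following proposition is the heart of the proof.

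\begin{proposition}\label{p-smooth}
Let $Y$ be a smooth projective surface over an algebraically closed field. If $L$ is a nef Cartier divisor with $K_Y\cdot L\leq 0$, then $L$ is num-effective.
\end{proposition}

\begin{proof}
Assume that $L$ is not num-effective; in particular $L\not\equiv 0$. Let $A=(\Pic^0_Y)_{\mathrm{red}}$ and $q=\dim A$. Fix a point $y_0\in Y$ and a Poincar\'e bundle $\cP$ on $Y\times A$ which is trivial on $\{y_0\}\times A$. For $a\in A$ write $P_a=\cP|_{Y\times\{a\}}$. We denote by $p_V$ the projection of a product to its factor $V$, and consider the additive map
\[
\Phi\colon K_0(Y)\to K_0(A),\qquad \Phi(\xi)=p_{A!}\bigl(p_Y^*\xi\cdot[\cP]\bigr).
\]
Finally, set $\lambda=[\MO_Y(L)]-1\in K_0(Y)$ and $\theta=c_1(-\Phi(\lambda))$.

\begin{step}
We have $L^2=0$ and $q\geq 1$. For $m\gg 0$, the class $-\Phi[\MO_Y(mL)]$ is that of a vector bundle $V_m$ of rank less than $q$.
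\end{step}

\begin{proof}
By assumption, $H^0(Y,P_a(mL))=0$ for all $m>0$ and $a\in A$. Fix an ample divisor $H$. For $m\gg 0$ we have $(K_Y-mL)\cdot H<0$, so $H^2(Y,P_a(mL))=0$ for all $a$ by Serre duality. For such $m$, Riemann--Roch and (P1) give
\begin{align*}
0\leq h^1(Y,P_a(mL))&=-\chi(Y,\MO_Y)-\tfrac{m^2}{2}L^2+\tfrac{m}{2}K_Y\cdot L\\
&\leq-\chi(Y,\MO_Y)\leq q-1.
\end{align*}
Hence $q\geq 1$, and letting $m$ grow we get $L^2=0$. By cohomology and base change, $V_m=R^1p_{A*}(p_Y^*\MO_Y(mL)\otimes\cP)$ is locally free of rank at most $q-1$, and the other direct images vanish.
\end{proof}

\begin{step}
We have $\theta^q=0$.
\end{step}

\begin{proof}
We compute total Chern classes on $A$ modulo numerical equivalence. Multiplication by $\lambda$ lowers the dimension of supports \cite[Chapter I]{Kle66}. So $\lambda^2$ is an integral combination of classes $[\MO_y]$ of points, $\lambda^3=0$, and
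\[
[\MO_Y(mL)]=(1+\lambda)^m=1+m\lambda+\tbinom{m}{2}\lambda^2.
\]
Now $\Phi[\MO_y]$ is the class of the line bundle $\cP|_{\{y\}\times A}$, which is algebraically equivalent to $\cP|_{\{y_0\}\times A}\simeq\MO_A$. Thus $c(\Phi(\lambda^2))=1$. Write $c(-\Phi(\lambda))=1+u$, so that $u$ is the sum of $\theta$ and of terms of higher codimension. Then
\[
c(V_m)=c(-\Phi(1))\cdot(1+u)^m=c(-\Phi(1))\cdot\sum_{j=0}^q\tbinom{m}{j}u^j.
\]
Since $u^q=\theta^q$, the number $c_q(V_m)$ is a polynomial in $m$ in which $m^q$ has coefficient $\theta^q/q!$. This polynomial vanishes for all $m\gg 0$, because $V_m$ has rank less than $q$.
\end{proof}

\begin{step}
There is a semiample divisor $N\not\equiv 0$ on $Y$ with $L\cdot N=0$.
\end{step}

\begin{proof}
By (P2) there is a curve $C\subset A$ with $\theta\cdot C=0$. Let $\iota\colon\Gamma\to A$ be its normalisation, of genus $g\geq 1$. Choose a line bundle $\cM$ of degree $g-1$ on $\Gamma$ and put
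\[
\cN=(\mathrm{id}_Y\times\iota)^*\cP\otimes p_\Gamma^*\cM.
\]
This bundle has degree $g-1$ on the fibres of $p_Y$, so it defines a morphism $\varphi\colon Y\to\Pic^{g-1}(\Gamma)$. If $\varphi$ were constant, then $(\mathrm{id}_Y\times\iota)^*\cP$ would be trivial on every fibre of $p_Y$. By the seesaw theorem it would be pulled back from $Y$, and $\iota$ would be constant. Therefore $\varphi$ is not constant, and $N=\varphi^*\Theta$ is semiample and not numerically trivial.

We compute $e=\chi(Y\times\Gamma,\,p_Y^*\lambda\cdot[\cN])$ along the two projections. By Riemann--Roch, $\chi(\Gamma,\xi\cdot[\cM])=\deg\xi$ for every $\xi\in K_0(\Gamma)$. As $p_A$ is flat, base change gives
\[
e=\chi\bigl(\Gamma,\iota^*\Phi(\lambda)\cdot[\cM]\bigr)=-\theta\cdot C=0.
\]
On the other hand, the classes $\lambda$ and $p_{Y!}[\cN]$ both have rank $0$. Their first Chern classes are $L$ and, by (P3), $-N$. So Riemann--Roch on $Y$ gives
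\[
e=\chi\bigl(Y,\lambda\cdot p_{Y!}[\cN]\bigr)=-L\cdot N.\qedhere
\]
\end{proof}

By Lemma \ref{l-Hodge}, $N\equiv tL$ for a rational number $t>0$. Since $N$ is semiample, $L$ is num-effective, a contradiction.
\end{proof}

\subsection{Arbitrary fields}

To pass to the algebraic closure we need to know that $K_X\cdot L$ stays non-positive. This is a weak numerical form of \cite[Theorem 1.1]{Tan18b}, and we prove it directly.

\begin{theorem}\label{t-nonvanishing}
Let $X$ be a normal $\bQ$-factorial projective surface over a field $k$. If $L$ is a nef $\bQ$-divisor with $K_X\cdot L\leq 0$, then $L$ is num-effective.
\end{theorem}

\begin{proof}
We may assume that $L$ is Cartier. Let $\overline Y$ be a projective resolution of an irreducible component of $(X_{\overline k})_{\mathrm{red}}$. For every sufficiently large finite extension $k'/k$, the morphism $\overline Y\to X_{\overline k}$ is the base change of a morphism $Y\to X_{k'}$, with $Y$ smooth and projective over $k'$. Let $f\colon Y\to X$ be the induced generically finite morphism and let $d$ be its degree. We take Euler characteristics and intersection numbers on $X$ and $Y$ over $k$.

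The map $k(X)\otimes_kk'\to k(Y)$ is surjective, because it becomes so after tensoring with $\overline k$ over $k'$. Hence $k(Y)$ has a basis over $k(X)$ consisting of elements of $k'\subset H^0(Y,\MO_Y)$. This basis gives an exact sequence
\[
0\to\MO_X^{\oplus d}\to f_*\MO_Y\to\cQ\to 0,\qquad \dim\operatorname{Supp}\cQ\leq 1.
\]
The higher direct images of $\MO_Y$ have finite support, so
\[
\chi(Y,\MO_Y(mf^*L))=d\,\chi(X,\MO_X(mL))+\chi(X,\cQ(mL))+\text{constant}.
\]
Let $Z$ be the effective $1$-cycle of $\cQ$, so that $\chi(X,\cQ(mL))=\chi(X,\cQ)+mL\cdot Z$. Comparing the coefficients of $m$ by means of \eqref{e-RR}, we obtain
\[
K_Y\cdot f^*L=d\,K_X\cdot L-2L\cdot Z\leq 0.
\]
Thus Proposition \ref{p-smooth} applies to the pull-back of $L$ to $\overline Y$. After enlarging $k'$, we get an effective $\bQ$-divisor $D\equiv f^*L$ on $Y$. By the projection formula, $L\equiv\frac1d f_*D$.
\end{proof}

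We can now prove the main theorem.

\begin{theorem}\label{t-semiample}
Let $(X,\Delta)$ be a projective klt surface pair over a field, with $K_X+\Delta\equiv 0$. Then every nef $\bQ$-Cartier $\bQ$-divisor $L$ on $X$ is num-semiample.
\end{theorem}

\begin{proof}
The surface $X$ is $\bQ$-factorial and $K_X\cdot L=-\Delta\cdot L\leq 0$. By Theorem \ref{t-nonvanishing} there is an effective $\bQ$-divisor $E\equiv L$. For a small rational $\varepsilon>0$, the pair $(X,\Delta+\varepsilon E)$ is klt and $K_X+\Delta+\varepsilon E\equiv\varepsilon L$ is nef. By Theorem \ref{t-abundance}, $K_X+\Delta+\varepsilon E$ is semiample.
\end{proof}

\section{Generalised abundance for surfaces}

We work with a morphism $X\to T$ as in Section \ref{ss-notation}. The only further input is the base-point-free theorem: \emph{if $(X,B)$ is a klt surface pair, $D$ is a $\bQ$-divisor which is nef over $T$, and $D-(K_X+B)$ is nef and big over $T$, then $D$ is semiample over $T$.} This is \cite[Theorem 4.2]{Tan18a}; see \cite[Section 2]{BMP23} for the present assumptions on $R$.

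The big and relative cases below follow \cite[Section 4]{BS23}. The use of the Hodge index theorem is as in \cite[Section 3]{HL20}.

\begin{theorem}\label{t-gen-ab}
Let $(X,B)$ be a klt surface pair with $K_X+B$ pseudo-effective over $T$. Let $M$ be a $\bQ$-divisor such that $M$ and $L=K_X+B+M$ are nef over $T$. Then $L$ is num-semiample over $T$.

In particular, if $K_X+B\equiv 0$ over $T$, then every $\bQ$-divisor which is nef over $T$ is num-semiample over $T$.
\end{theorem}

\begin{proof}
By Stein factorisation we may assume that $X\to T$ is a contraction. If $L$ is big over $T$, then $2L-(K_X+B)=L+M$ is nef and big over $T$, and the base-point-free theorem applies to $2L$. So assume that $L$ is not big over $T$, which forces $\dim T\leq 1$.

If $\dim T=1$, then $X\to T$ is flat and $L$ has degree $0$ on the generic fibre, hence on every fibre. Being nef, it has degree $0$ on every component of a fibre. Thus $L\equiv 0$ over $T$.

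If $\dim T=0$, then $X$ is projective over a field and $L^2=0$. We may assume that $L\not\equiv 0$. Both terms of
\[
L\cdot(K_X+B)+L\cdot M=L^2=0
\]
are non-negative, so $L\cdot M=0$. Lemma \ref{l-Hodge} gives $M\equiv tL$ with $t\in\bQ_{\geq 0}$. Then $K_X+B\equiv(1-t)L$, and $t\leq 1$ by pseudo-effectivity. For $t<1$ we conclude by Theorem \ref{t-abundance}, and for $t=1$ by Theorem \ref{t-semiample}.
\end{proof}

\begin{thebibliography}{BMP+23}

\bibitem[Amb04]{Amb04}
F.~Ambro, \emph{Nef dimension of minimal models}, Math. Ann. \textbf{330} (2004), 309--322.

\bibitem[B\u{a}d01]{Bad01}
L.~B\u{a}descu, \emph{Algebraic surfaces}, Universitext, Springer, 2001.

\bibitem[BS23]{BS23}
F.~Bernasconi and L.~Stigant, \emph{Semiampleness for Calabi--Yau surfaces in positive and mixed characteristic}, Nagoya Math. J. \textbf{250} (2023); arXiv:2207.03002.

\bibitem[BMP+23]{BMP23}
B.~Bhatt, L.~Ma, Zs.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron and J.~Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. IH\'ES \textbf{138} (2023), 69--227.

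\bibitem[BM77]{BM77}
E.~Bombieri and D.~Mumford, \emph{Enriques' classification of surfaces in char.~$p$, II}, Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 23--42.

\bibitem[DKO07]{DKO07}
M.~D\"urr, A.~Kabanov and Ch.~Okonek, \emph{Poincar\'e invariants}, Topology \textbf{46} (2007), 225--294.

\bibitem[Fuj12]{Fuj12}
O.~Fujino, \emph{Minimal model theory for log surfaces}, Publ. Res. Inst. Math. Sci. \textbf{48} (2012), 339--371.

\bibitem[HL20]{HL20}
J.~Han and W.~Liu, \emph{On numerical nonvanishing for generalized log canonical pairs}, Doc. Math. \textbf{25} (2020), 93--123.

\bibitem[Kem71]{Kem71}
G.~Kempf, \emph{Schubert methods with an application to algebraic curves}, Mathematisch Centrum, Amsterdam, 1971.

\bibitem[Kle66]{Kle66}
S.~L.~Kleiman, \emph{Toward a numerical theory of ampleness}, Ann. of Math. \textbf{84} (1966), 293--344.

\bibitem[KL72]{KL72}
S.~L.~Kleiman and D.~Laksov, \emph{On the existence of special divisors}, Amer. J. Math. \textbf{94} (1972), 431--436.

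\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, Cambridge Univ. Press, 2013.

\bibitem[LP20]{LP20}
V.~Lazi\'c and Th.~Peternell, \emph{On generalised abundance, I}, Publ. Res. Inst. Math. Sci. \textbf{56} (2020), 353--389.

\bibitem[Mum66]{Mum66}
D.~Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of Math. Studies 59, Princeton Univ. Press, 1966.

\bibitem[Mum70]{Mum70}
D.~Mumford, \emph{Abelian varieties}, Oxford Univ. Press, 1970.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{Numerical semiampleness of nef adjoint divisors}, preprint, October 2026, \texttt{github.com/openai/math}.

\bibitem[Pol03]{Pol03}
A.~Polishchuk, \emph{Abelian varieties, theta functions and the Fourier transform}, Cambridge Tracts in Math. 153, Cambridge Univ. Press, 2003.

\bibitem[Sak83]{Sak83}
F.~Sakai, \emph{$D$-dimensions of algebraic surfaces and numerically effective divisors}, Compositio Math. \textbf{48} (1983), 101--118.

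\bibitem[Tan18a]{Tan18a}
H.~Tanaka, \emph{Minimal model program for excellent surfaces}, Ann. Inst. Fourier \textbf{68} (2018), 345--376.

\bibitem[Tan18b]{Tan18b}
H.~Tanaka, \emph{Behavior of canonical divisors under purely inseparable base changes}, J. Reine Angew. Math. \textbf{744} (2018), 237--264.

\bibitem[Tan20]{Tan20}
H.~Tanaka, \emph{Abundance theorem for surfaces over imperfect fields}, Math. Z. \textbf{295} (2020), 595--622.

\end{thebibliography}

\end{document}
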